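\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\w}{\varpi}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Sq}{\mathbb S^2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
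\newcommand{\sgn}{\operatorname{sgn}}

\title[Market clearing under asymmetric information]{Market clearing equilibria of a mean-field market model under asymmetric information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mean-field model of price formation with informed and standard agents of Cecchin, Fischer, Fontana and Lanaro. Its equilibria were known to exist in a weak and lifted sense, and only for a projection of the market clearing condition. We prove that a weak lifted equilibrium can be chosen so that the market clears. Our growth conditions allow quadratic costs and are optimal on the scale of powers. We then show by counterexamples that, in general, neither the projection nor the lift can be removed. The first example answers an open problem in the negative. Nevertheless, after an arbitrarily small perturbation of the marginal costs of the informed agents, there is an equilibrium which is strong, unlifted and exactly market clearing. The set of such perturbations is always dense. It is residual for Lipschitz coefficients depending weakly on the price, and it can be meagre otherwise. Finally, we obtain asymptotic clearing of the finite market without additional assumptions.
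\end{abstract}

\maketitle

\section{Introduction}

When traders are unequally informed, the price has two roles. It balances demand and supply, and it tells some traders part of what the others know. Both roles are present in the mean-field model of Cecchin, Fischer, Fontana and Lanaro \cite{CFFL}. Two large populations trade one asset. Standard agents observe the price $\w$ and a common noise $B$, while informed agents also observe a factor $C$ which enters their costs. Market clearing becomes an equation for $\w$ involving conditional expectations of the adjoint processes in two different filtrations, both of which depend on $\w$.

The main result of that paper, \cite[Theorem 3.4]{CFFL}, solves this equation with three relaxations. The equilibrium is \emph{weak}: the price need not be adapted to $(B,C)$. It is \emph{lifted}: the adjoint process of each agent is added to her information. It is \emph{projected}: only the conditional expectation of the excess demand given $(\w,B)$ has to vanish. Marginal costs are assumed bounded and Lipschitz in the inventory. The lift is removed only for costs which are linear in the inventory \cite[Theorem 3.7]{CFFL}. Existence for the exact clearing condition is left open \cite[Remark 5.4]{CFFL}, and the approximation of the finite market \cite[Theorem 5.2]{CFFL} is conditional on it.

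Under symmetric information, Fujii and Takahashi \cite{FT} construct strong equilibria for Lipschitz coefficients, on short horizons or under monotonicity conditions. For mean-field games with common noise, the general existence theory gives weak solutions \cite{CDL,CD}. Strong solutions are known under additional structure, such as monotonicity \cite{CDL}, translation invariance \cite{LW} or submodularity \cite{Dia}. The informational questions go back to the static theory of rational expectations. Kreps \cite{Kreps} showed that equilibria may fail to exist. Radner \cite{Radner} and Allen \cite{Allen1} proved generic existence of revealing equilibria, and Allen \cite{Allen2} constructed approximate ones. Jordan \cite{Jordan1,Jordan2} showed that existence is restored if every trader also conditions on her own trade. These works guide the form of our statements, but they do not cover continuous time with an arbitrary factor $C$.

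\subsection*{Main contributions and outline of the paper}

We introduce the model in \S\ref{sec:model} and state the results in \S\ref{sec:results}.

Theorem \ref{thm:main} strengthens \cite[Theorem 3.4]{CFFL} in both conclusion and hypotheses. The equilibrium clears the market. No Lipschitz condition is needed, and boundedness of the marginal costs is replaced by an optimal range of growth exponents. The proof is in \S\ref{sec:construction}.

One would like the same conclusion without a lift. Theorem \ref{thm:no} shows that this is false, already under the assumptions of \cite{CFFL}. The exact equation can have no solution, and the projected equation can have no unlifted solution. The examples are in \S\ref{sec:examples}.

Theorem \ref{thm:dense} shows that these obstructions are never stable. All three relaxations can be removed at once for a dense set of perturbations of the informed agents' marginal costs, with no further hypothesis. The theorem also gives a condition under which this set is residual, and shows that some condition is needed. It is proved in \S\ref{sec:strong} and Appendix \ref{app:meagre}.

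In \S\ref{sec:finite} we make the asymptotic market clearing estimate unconditional. In \S\ref{sec:affine} we solve the exact equation, without perturbation, for a class of affine models.

\subsection*{Notation}

Filtrations are completed and made right-continuous, and $\F^\Theta$ is the filtration generated by $\Theta$. A filtration is \emph{immersed} in a larger one if its martingales remain martingales. We put $\nu=dt+\delta_T$ on $[0,T]$. The progressive processes in $L^2(dt\otimes\prob)$ and in $L^2(\nu\otimes\prob)$ form Hilbert spaces $\HH(\F)$ and $\Z(\F)$, with norms $\|\cdot\|_2$ and $\|\cdot\|_\nu$. The space $\Sq(\F)$ consists of the adapted c\`adl\`ag processes with square integrable supremum. A \emph{step process} is adapted and constant on the intervals $[t_k,t_{k+1})$ of a finite grid, with a separate value at $T$. We write $[t]$ for the last grid point not exceeding $t$.

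By Doob's inequality,
\[
(\Y z)_t=\E\Big[\int_t^Tz_s\,ds+z_T\Bigm|\cF_t\Big]
\]
defines a bounded operator $\Y:\Z(\F)\to\Sq(\F)$. Fubini's theorem and the orthogonality of martingale increments give, for $\beta\in\HH(\F)$ and a grid of mesh $\delta$,
\begin{equation}\label{eq:Y}
\langle\Y z,\beta\rangle_2=\Big\langle z,\int_0^\cdot\beta_s\,ds\Big\rangle_\nu,\qquad
\E\int_0^T|(\Y z)_t-(\Y z)_{[t]}|^2dt\le K\delta\|z\|_\nu^2 .
\end{equation}
The constant $K$ may change from line to line. We write $\chi(u)=\max(-1,\min(1,u))$.

\section{The market and the individual problems}\label{sec:model}

\subsection{The two populations}

The index $p=I,S$ refers to informed and standard agents, present in proportions $n_p>0$ with $n_I+n_S=1$. The data are three independent pairs $(B,C)$, $(\xi^I,W^I)$, $(\xi^S,W^S)$ with given laws. Here $W^p$ is a Brownian motion independent of $\xi^p$, and $C$ is c\`adl\`ag with values in $\R^d$. We put $\F^0=\F^{B,C}$ and $\W^p=\F^{\xi^p,W^p}$, and we assume that $B$ is an $\F^0$-Brownian motion.

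Given a price $\w$, an agent of population $p$ who trades at rate $\alpha$ has inventory $X^p=R^p+\int_0^\cdot\alpha_s\,ds$, where
\[
R^p_t=\xi^p+\int_0^tl^p(s,\w_s)ds+\int_0^t\sigma^{p,0}(s,\w_s)dB_s+\int_0^t\sigma^p(s,\w_s)dW^p_s .
\]
She minimizes
\[
J^p(\alpha)=\E\Big[\int_0^T\Big(\w_t\alpha_t+\frac{\Lambda^p}2\alpha_t^2+\bar f^p(t,X^p_t,\w_t,C_t)\Big)dt+g^p(X^p_T,\w_T,C_T)\Big],
\]
where $\Lambda^p>0$ and $\bar f^S,g^S$ do not depend on $c$. Subtracting terms which are not controlled, we suppose that $\bar f^p$ and $g^p$ vanish at $x=0$.

\begin{assumption}\label{ass}
We have $\xi^p\in L^2$ and $\sup_t|C_t|\in L^2$. There are $L>0$ and $e_1,e_2,e_3\in[0,1]$ with
\begin{equation}\label{eq:range}
e_1e_2<1,\qquad e_3<1,
\end{equation}
such that the following hold for $p=I,S$.
\begin{enumerate}
\item The functions $l^p,\sigma^p,\sigma^{p,0}$ are Borel, continuous in $\w$, and bounded in modulus by $L(1+|\w|^{e_1})$.
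\item The functions $\bar f^p,g^p$ are convex and differentiable in $x$. Their derivatives in $x$ are jointly continuous and bounded in modulus by $L(1+|x|^{e_2}+|\w|^{e_3}+|c|)$.
\end{enumerate}
\end{assumption}

The setting of \cite[Assumptions 2.1 and 2.3]{CFFL} is the case $(e_1,e_2,e_3)=(1,0,0)$, with in addition fourth moments, no growth in $c$ and Lipschitz continuity of the derivatives in $x$. Increasing the exponents, we may assume in the proofs that $0<e_1e_2\le e_3<1$.

Let $h^p$ equal $\partial_x\bar f^p$ for $t<T$ and $\partial_xg^p$ for $t=T$. We write $h^p[X,\w]$ for the process $h^p(t,X_t,\w_t,C_t)$. For $\gamma\in\Z:=\Z(\F^0)$, the \emph{$\gamma$-model} is obtained by adding $\langle\gamma,X^I\rangle_\nu$ to $J^I$. Thus $\gamma$ is added to the marginal costs of the informed agents, and nobody's information changes. We put $\gamma^I=\gamma$ and $\gamma^S=0$. Unless stated otherwise, $\gamma=0$. If $\gamma\in\Sq(\F^0)$, the $\gamma$-model is again a model satisfying Assumption \ref{ass}, with factor $(C,\gamma)$.

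\subsection{The first order condition}

Let $\F$ be a filtration such that $\xi^p$ is $\cF_0$-measurable, $(B,W^p)$ is an $\F$-Brownian motion and, if $p=I$, $C$ is adapted.

\begin{lemma}\label{lem:foc}
For $\w\in\Z(\F)$, the functional $J^p$ has a unique minimizer $\hat\alpha^p\in\HH(\F)$. It is the unique zero of
\begin{equation}\label{eq:grad}
\nabla J^p(\alpha)=\Lambda^p\alpha+\w+\Y\big(h^p[X^p,\w]+\gamma^p\big),
\end{equation}
and every $\alpha\in\HH(\F)$ satisfies
\begin{equation}\label{eq:stab}
\Lambda^p\|\alpha-\hat\alpha^p\|_2\le\|\nabla J^p(\alpha)\|_2 .
\end{equation}
The processes $R^p$, $\hat\alpha^p$ and $h^p[\hat X^p,\w]$ depend continuously on $\w\in\Z(\F)$, in $\Sq$, $\HH$ and $\Z(\F)$ respectively.
\end{lemma}

\begin{proof}
Composition with a function which is measurable in $t$, continuous in the other variables and of linear growth is continuous on $L^2$. Hence $J^p$ is finite, continuous and differentiable, and \eqref{eq:Y} gives \eqref{eq:grad}. Since $h^p$ is nondecreasing in $x$, \eqref{eq:Y} also gives
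\[
\langle\nabla J^p(\alpha)-\nabla J^p(\alpha'),\alpha-\alpha'\rangle_2\ge\Lambda^p\|\alpha-\alpha'\|_2^2 .
\]
Existence, uniqueness and \eqref{eq:stab} follow. If $\w^n\to\w$, then $R^{p,n}\to R^p$ by Doob's inequality. So the gradient at price $\w^n$, evaluated at $\hat\alpha^p$, tends to zero, and we conclude by \eqref{eq:stab}.
\end{proof}

We call $Y^p=\Y(h^p[\hat X^p,\w]+\gamma^p)$ the \emph{adjoint process} in $\F$, so that $\hat\alpha^p=-(Y^p+\w)/\Lambda^p$. It is the backward component of the FBSDE in \cite[Proposition 2.8]{CFFL}.

If $\G$ is independent of $\W^I\vee\W^S$, we put $\G^p=\G\vee\W^p$ and write $\ol Z=\E[Z\mid\cG_T]$ for the average over the idiosyncratic data. This operation is the orthogonal projection of $\HH(\G^p)$ onto $\HH(\G)$, and it commutes with $\Y$.

\section{The mean-field equilibria}\label{sec:results}

\subsection{Definition of solution}

Put $\lambda=\sum_pn_p/\Lambda^p$ and $w_p=n_p/(\lambda\Lambda^p)$, so that $w_I+w_S=1$. The exact and the projected conditions, (3.3) and (3.4) in \cite{CFFL}, require that for every $t\in[0,T]$, almost surely,
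\begin{align}
\w_t&=-w_I\,\E[Y^I_t\mid\cF_t^{\w,B,C}]-w_S\,\E[Y^S_t\mid\cF^{\w,B}_t],\tag{E}\label{E}\\
\w_t&=-\E[w_IY^I_t+w_SY^S_t\mid\cF^{\w,B}_t].\tag{P}\label{P}
\end{align}
Clearly \eqref{E} implies \eqref{P}.

\begin{defin}\label{def}
A \emph{weak lifted equilibrium} is a probability space carrying the data and processes $\w,Y^I,Y^S$ of class $\Sq$ with the following properties. For
\[
\F^I=\F^{\xi^I,W^I,B,C,\w,Y^I},\qquad\F^S=\F^{\xi^S,W^S,B,\w,Y^S},
\]
the pair $(B,W^p)$ is an $\F^p$-Brownian motion, $Y^p$ is the adjoint process in $\F^p$, and \eqref{P} holds.

An \emph{unlifted equilibrium} is defined in the same way, with $Y^p$ omitted from the generators of $\F^p$ and with $(B,C,\w)$ independent of $\W^I\vee\W^S$. It is \emph{strong} if $\w$ is $\F^0$-adapted. An equilibrium of either kind is \emph{exact} if it satisfies \eqref{E}.
\end{defin}

\begin{remark}
These are \cite[Definitions 3.3 and 3.6]{CFFL}, with two clarifications. First, we do not ask $\xi^p$ to be independent of the lift $Y^p$, which is impossible when $\xi^p$ is random and $g^p$ is strictly convex. Second, the independence of an unlifted price from the idiosyncratic data, used in \cite[\S5.1]{CFFL}, is part of our definition. Theorem \ref{thm:no}(ii) relies on it. For an unlifted equilibrium, \eqref{E} says precisely that the mean excess demand vanishes.
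\end{remark}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, there are a weak lifted equilibrium and a filtration $\G$, independent of $\W^I\vee\W^S$, such that:
\begin{enumerate}
\item[(a)] $\w$ is $\G$-adapted and $\F^0$ is immersed in $\G$;
\item[(b)] $Y^p$ is also the adjoint process in $\G^p$, for $p=I,S$;
\item[(c)] the market clears: $n_I\ol{\hat\alpha^I_t}+n_S\ol{\hat\alpha^S_t}=0$ almost surely, for every $t\in[0,T]$.
\end{enumerate}
For every $(e_1,e_2,e_3)\in[0,1]^3$ violating \eqref{eq:range}, there is a model satisfying the rest of Assumption \ref{ass} with no weak lifted equilibrium.
\end{theorem}

Property (c) does not follow from \eqref{P}; see Remark \ref{rem:gap}. Given the price, observing $Y^p$ amounts to observing one's own trade, so the lift is the information structure of Jordan \cite{Jordan1,Jordan2}. We stress that the lift may convey information about $C$ which the price does not. This is why (c) is compatible with the next result.

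\subsection{Obstructions to stronger equilibria}

\begin{theorem}\label{thm:no}
There are models satisfying the assumptions of \cite[Theorem 3.4]{CFFL}, with $d=1$, of each of the following kinds.
\begin{enumerate}
\item[(i)] No exact equilibrium exists, lifted or unlifted. The costs are linear in $x$, and the coefficients have an arbitrarily small Lipschitz constant in $\w$.
\item[(ii)] No unlifted equilibrium exists, even for the projected condition. In particular no strong equilibrium exists. The factor $C$ is adapted to $B$.
\end{enumerate}
\end{theorem}

\subsection{Existence of strong exact equilibria}

Let $\mathcal E$ be the set of $\gamma\in\Z$ such that the $\gamma$-model has a strong exact equilibrium.

\begin{theorem}\label{thm:dense}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] The set $\mathcal E$ is dense in $\Z$, and so is $\mathcal E\cap\Sq(\F^0)$.
\item[(ii)] There is $\kappa>0$, depending only on $T,L,n_p,\Lambda^p$, with the following property. If the $h^p$ are $L$-Lipschitz in $x$ and $l^p,\sigma^p,\sigma^{p,0},h^p$ are $\kappa$-Lipschitz in $\w$, then $\mathcal E$ contains a dense $G_\delta$ subset of $\Z$.
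\item[(iii)] There is a model satisfying Assumption \ref{ass} for which $\mathcal E$ is meagre.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:no}(i), the conclusion of (ii) cannot be improved to $\mathcal E=\Z$. The perturbations in (i) may depend on the path of $(B,C)$, and they are small in $L^2$. We do not know whether they can be taken uniformly small.

\section{Construction of a market clearing equilibrium}\label{sec:construction}

We first let population $p$ use the \emph{full information} filtration $\F^0\vee\W^p$, and we take as unknown the drift and terminal value of the price. For $z\in\Z$ put $\w^z=-\Y z$. With $\hat X^p$ the optimal inventories at this price, define
\[
\Psi(z)=\sum_pw_p\,\ol{h^p[\hat X^p,\w^z]}\in\Z .
\]
The map $\Psi$ is continuous by Lemma \ref{lem:foc}, and the mean excess demand is
\begin{equation}\label{eq:excess}
\sum_pn_p\ol{\hat\alpha^p}=\lambda\,\Y\big(z-\Psi(z)\big).
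\end{equation}

\subsection{Discretization procedure}

The map $\Psi$ need not have a fixed point, but it has approximate ones. We use finite filtrations which are almost immersed in $\F^0$. They are obtained by quantizing conditional laws backwards in time, an idea from the theory of adapted weak topologies; see \cite{BBP}.

\begin{proposition}\label{prop:approx}
If $|h^p|\le L$ for $p=I,S$, then for every $\varepsilon>0$ there is a bounded step process $z$ with $\|z-\Psi(z)\|_\nu\le\varepsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: finite filtrations.} Fix $m$ and let $t_k=kT2^{-m}$, $0\le k\le2^m$. Choose finite-valued $\cF^0_{t_k}$-measurable variables $V_k$ within $4^{-m}$ of $(B_{t_k},C_{t_k})$ in $L^2$. Put $U_{2^m}=V_{2^m}$. Given $U_{k+1},\dots,U_{2^m}$, their conditional law given $\cF^0_{t_k}$ is a random point of a finite-dimensional simplex. Partition the simplex into finitely many Borel cells of $\ell^1$-diameter at most $1/m$. Let $U_k$ consist of $V_k$ and the cell containing this point. Put $\cH_k=\sigma(U_0,\dots,U_k)\subset\cF^0_{t_k}$. The conditional law given $\cH_k$ lies in the closed convex hull of the same cell. Summing over the atoms $A$ of $\cH_{2^m}$, we obtain
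\begin{equation}\label{eq:imm}
\sum_A\big|\prob(A\mid\cF^0_{t_k})-\prob(A\mid\cH_k)\big|\le1/m\quad\text{a.s.}
\end{equation}
Let $\cS_m$, respectively $\cS^p_m$, be the space of square integrable step processes on this grid whose value at $t_k$ is measurable for $\cH_k$, respectively $\cH_k\vee\cW^p_{t_k}$. The orthogonal projections onto these spaces are conditional expectations on $[0,T]\times\Omega$, so they preserve uniform bounds. The space $\cS_m$ is finite-dimensional, and averaging maps $\cS^p_m$ into $\cS_m$.

\emph{Step 2: a stability property.} Fix $p$. Call a sequence of progressive processes $(Z^m)$ \emph{asymptotically simple} if it is bounded in measure and $Z^m-\widetilde Z^m\to0$ in $\nu\otimes\prob$-measure for some $\widetilde Z^m\in\cS^p_m$. For vectors this is meant componentwise. The constant sequences $\xi^p$ and $C$ are asymptotically simple. We claim that, for such a sequence $(Z^m)$:
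\begin{enumerate}
\item[(A)] $\phi(t,Z^m_t)$ is asymptotically simple if $\phi$ is Borel in $t$ and continuous in its second argument;
\item[(B)] if $(Z^m)$ is uniformly bounded, then $\int_0^\cdot Z^mds$, $\int_0^\cdot Z^mdB$, $\int_0^\cdot Z^mdW^p$ and $\Y Z^m$ are asymptotically simple.
\end{enumerate}
For (A), restrict to a large compact ball $Q$. The Borel map $t\mapsto\phi(t,\cdot)\in\mathcal C(Q)$ is a limit in $\nu$-measure of dyadic step functions. Each of these takes finitely many values, which are uniformly continuous on $Q$. This proves (A).

For (B), we can take $\widetilde Z^m$ uniformly bounded, so that $\|Z^m-\widetilde Z^m\|_\nu\to0$. Hence we may assume $Z^m\in\cS^p_m$. Each of the four processes is within $K2^{-m/2}$ in $\|\cdot\|_\nu$ of its evaluation at $[t]$; for the last one this is \eqref{eq:Y}. It remains to examine the grid points. There the integrals against $ds$ and $dW^p$ have the required measurability. In the integral against $dB$, replacing $B_{t_k}$ by its approximation from $V_k$ costs at most $K2^m4^{-m}$ in $L^2$. Finally, $\int_{[t_k,T]}Z^md\nu=\sum_A\one_AU_A$ with uniformly bounded $\cW^p_T$-measurable variables $U_A$. By independence,
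\[
(\Y Z^m)_{t_k}=\sum_A\prob(A\mid\cF^0_{t_k})\,\E[U_A\mid\cW^p_{t_k}].
\]
By \eqref{eq:imm}, this is within $K/m$ of an $\cH_k\vee\cW^p_{t_k}$-measurable variable.

\emph{Step 3: the fixed point.} Let $\Pi_m$ be the projection onto $\cS_m$. Brouwer's theorem gives $z^m\in\cS_m$ with $|z^m|\le L$ and $z^m=\Pi_m\Psi(z^m)$. By (A) and (B), the prices $\w^{z^m}$ are uniformly bounded and asymptotically simple, and the corresponding processes $R^{p,m}$ are asymptotically simple.

Let $\tilde\alpha^m$ minimize $J^p$ over $\cS^p_m$ at the price $\w^{z^m}$; we set controls and gradients equal to zero at $T$. Then $\nabla J^p(\tilde\alpha^m)$ is orthogonal to $\cS^p_m$. Projecting \eqref{eq:grad} shows that $\tilde\alpha^m$ is uniformly bounded. By (A) and (B), $\nabla J^p(\tilde\alpha^m)$ is uniformly bounded and asymptotically simple. Being orthogonal to $\cS^p_m$, it tends to zero in $\HH$. By \eqref{eq:stab}, the optimal control differs from $\tilde\alpha^m$ by $o(1)$ in $\HH$.

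Hence the optimal inventories $\hat X^{p,m}$, and then $h^p[\hat X^{p,m},\w^{z^m}]$, are asymptotically simple. Averaging, we see that the distance from $\Psi(z^m)$ to $\cS_m$ tends to zero. This distance is $\|\Psi(z^m)-z^m\|_\nu$.
\end{proof}

\subsection{Truncation and a priori bounds}\label{sec:trunc}

Replace $h^p$ by $h^{p,n}=n\chi(h^p/n)$, which is nondecreasing in $x$ and satisfies the same growth bound. Let $\Psi^n$ be the corresponding map. Proposition \ref{prop:approx} gives bounded step processes $z^n$ with $\|z^n-\Psi^n(z^n)\|_\nu\le1/n$. Put $\w^n=\w^{z^n}$. Let $\alpha^{p,n}$ be the optimal controls of the truncated model, $A^{p,n}=\int_0^\cdot\alpha^{p,n}ds$ and $X^{p,n}=R^{p,n}+A^{p,n}$. By \eqref{eq:excess}, the mean excess demand $D^n$ satisfies $\|D^n\|_2\le K/n$.

\begin{lemma}\label{lem:bounds}
The sequences $\|z^n\|_\nu$ and $\|\alpha^{p,n}\|_2$ are bounded. The variables $\sup_t|R^{p,n}_t|^{2e_2}$ and $\sup_t|\w^n_t|^{2e_3}$ are uniformly integrable.
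\end{lemma}

\begin{proof}
Pair the first order condition with $n_p\alpha^{p,n}$ and sum over $p$. This gives
\begin{equation}\label{eq:energy}
\E[U^n+V^n]=-\langle\w^n,D^n\rangle_2-\sum_pn_p\big\langle h^{p,n}[R^{p,n},\w^n],A^{p,n}\big\rangle_\nu,
\end{equation}
where
\begin{align*}
U^n&=\sum_pn_p\Lambda^p\int_0^T|\alpha^{p,n}_t|^2dt,\\
V^n&=\sum_pn_p\int\big(h^{p,n}[X^{p,n},\w^n]-h^{p,n}[R^{p,n},\w^n]\big)A^{p,n}d\nu\ \ge0 .
\end{align*}
Put $u=\|z^n\|_\nu$ and $v=\sum_p\|\alpha^{p,n}\|_2$. Jensen's inequality gives $\|R^{p,n}\|_{\Sq}\le K(1+u^{e_1})$, and therefore $\|h^{p,n}[R^{p,n},\w^n]\|_\nu\le K(1+u^{e_3})$. By \eqref{eq:energy} and the definition of $\Psi^n$,
\[
v^2\le Ku+K(1+u^{e_3})v,\qquad u\le1+\|\Psi^n(z^n)\|_\nu\le K(1+u^{e_3}+v).
\]
Thus $u\le K(1+u^{e_3}+u^{1/2})$, and $u,v$ are bounded. Now $\sup_t|\w^n_t|$ is bounded in $L^2$. By the Burkholder--Davis--Gundy inequality, $\sup_t|R^{p,n}_t-\xi^p|$ is bounded in $L^{2/e_1}$. The last assertion follows from \eqref{eq:range}.
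\end{proof}

\subsection{Stability in the weak limit}

As in \cite{CDL}, we preserve compatibility by carrying conditional laws to the limit. Let $\Xi^{p,n}=(\xi^p,W^p,A^{p,n})$, with values in $\R\times\mathcal C([0,T])^2$, and let $\mu^{p,n}$ be its conditional law given $\cF^0_T$. Put
\[
\Theta^n=(B,C,\w^n,\mu^{I,n},\mu^{S,n}).
\]
We regard $C$ and $\w^n$ as elements of $L^2(\nu)$ with the norm topology, which records the terminal value. For $t<T$, a subscript $|t$ means that continuous paths are stopped at $t$, that elements of $L^2(\nu)$ are multiplied by $\one_{[0,t]}$, and that measures are replaced by their images under stopping. These operations are continuous, and $\Theta^n_{|t}$ is $\cF^0_t$-measurable.

By Lemma \ref{lem:bounds}, the $A^{p,n}$ are tight, and hence so are the $\mu^{p,n}$. By \eqref{eq:Y}, the $\w^n$ are approximated, uniformly in $n$, by $L^2$-bounded variables with values in finite-dimensional subspaces of $L^2(\nu)$. So they are tight too. Along a subsequence, $(\Theta^n,\Xi^{I,n},\Xi^{S,n})$ converges in law to some $(\Theta,\Xi^I,\Xi^S)$, whose components we denote without the index $n$. The data have the prescribed law. By Fatou's lemma, $\E\int\w^2d\nu<\infty$ and $A^p=\int_0^\cdot\alpha^pds$ with $\|\alpha^p\|_2<\infty$.

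Let $\G$ be generated by $(\Theta_{|t})_{t<T}$, with $\cG_T=\sigma(\Theta)$. Let $\mathbb K^p$ be generated in the same way by $(\Theta,\Xi^p)$. We choose progressive versions of $\w$ and $\alpha^p$. The following properties hold for each $n$ and pass to the limit:
\begin{enumerate}
\item $\Theta$ is independent of $\W^I\vee\W^S$, and $\mu^p$ is the conditional law of $\Xi^p$ given $\Theta$;
\item the increments of $(B,W^p)$ after $t$ are independent of $(\Theta_{|t},\Xi^p_{|t})$;
\item the increments of $W^p$ after $t$ are independent of $(\Theta,\Xi^p_{|t})$.
\end{enumerate}
In particular $(B,W^p)$ is a $\mathbb K^p$-Brownian motion.

\begin{lemma}\label{lem:compat}
The filtration $\F^0$ is immersed in $\G$, and $\G^p$ is immersed in $\mathbb K^p$.
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and Borel, and write $\E[\phi(B,C)\mid\cF^0_t]=\phi_t(B,C)$. For bounded continuous $\psi$ we have $\E[(\phi-\phi_t)(B,C)\psi(\Theta^n_{|t})]=0$. The law of $(B,C)$ does not depend on $n$, so we may approximate $\phi-\phi_t$ in $L^1$ by continuous functions and pass to the limit. Right-continuity then gives the first assertion.

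By (1), the conditional law of $\Xi^p_{|t}$ given $\Theta$ is a function of $\Theta_{|t}$. Hence $\Xi^p_{|t}$ and $\Theta$ are conditionally independent given $\Theta_{|t}$. Let $F_1,F_2,F_3$ be bounded functions of $\Theta$, of $(\xi^p,W^p_{\cdot\wedge t})$ and of the increments of $W^p$ after $t$, respectively. By (3),
\[
\E[F_1F_2F_3\mid\Theta_{|t},\Xi^p_{|t}]=\E[F_1\mid\Theta_{|t}]\,F_2\,\E[F_3],
\]
which is $\cG^p_t$-measurable. A monotone class argument and right-continuity conclude.
\end{proof}

\begin{lemma}\label{lem:opt}
The control $\alpha^p$ belongs to $\HH(\G^p)$ and is optimal in $\G^p$ at the price $\w$.
\end{lemma}

\begin{proof}
Let $R^p$ be defined from the limit price. We first check that $R^{p,n}\to R^p$ in law in $\mathcal C([0,T])$, jointly with the other variables and for both $p$. The integrands $H^n=\sigma^{p,0}(\cdot,\w^n)$ converge jointly in law in $L^2(dt)$ to $H=\sigma^{p,0}(\cdot,\w)$. Let $Q_m$ replace a function, on each dyadic interval of order $m$, by its mean over the preceding interval, and by zero on the first one. Then $\int Q_mH\,dB$ is a continuous function of $(H,B)$, and $Q_m$ converges strongly to the identity. Moreover,
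\[
\prob\Big(\sup_t\Big|\int_0^t(H^n-Q_mH^n)dB\Big|>\varepsilon\Big)\le\prob\Big(\int_0^T|H^n-Q_mH^n|^2ds>\delta\Big)+\frac\delta{\varepsilon^2},
\]
and the same holds for $H$. We let $n\to\infty$, then $m\to\infty$, then $\delta\to0$. The integral against $W^p$ is treated in the same way, and the drift is continuous in $\w$.

Put $X^p=R^p+A^p$. It follows that $h^{p,n}[X^{p,n},\w^n]$ converges jointly in law in $L^2(\nu)$ to $h^p[X^p,\w]$. For $s<t<T$ and bounded continuous $\psi$, the first order condition gives
\[
\E\Big[\psi(\Theta^n_{|s},\Xi^{p,n}_{|s})\Big\{\Lambda^p(A^{p,n}_t-A^{p,n}_s)+\int_s^t\Big(\w^n_u+\int_{[u,T]}h^{p,n}[X^{p,n},\w^n]d\nu\Big)du\Big\}\Big]=0 .
\]
The term in braces is bounded in $L^2$, so the identity passes to the limit. The processes $\psi(\Theta_{|s},\Xi^p_{|s})\one_{(s,t]}$ are total in $\HH(\mathbb K^p)$. Hence $\alpha^p$ is optimal in $\mathbb K^p$. By Lemma \ref{lem:compat}, the optimal control in $\G^p$ also satisfies the first order condition in $\mathbb K^p$. The two controls coincide by uniqueness.
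\end{proof}

\subsection{Consistency condition for the limit}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:main}]
For bounded continuous $\psi$ and every $t$,
\[
\E\Big[\psi(\Theta^n)\sum_pn_pA^{p,n}_t\Big]\to0,\qquad
\E\Big[\psi(\Theta^n)\Big(\w^n_T+\sum_pw_ph^{p,n}[X^{p,n},\w^n]_T\Big)\Big]\to0,
\]
because $D^n\to0$ and $z^n-\Psi^n(z^n)\to0$. The variables involved are bounded in $L^2$, so both expectations vanish in the limit. Let $Y^p$ be the adjoint process in $\G^p$. Since $\alpha^p=-(Y^p+\w)/\Lambda^p$, we obtain
\[
\w=-w_I\ol{Y^I}-w_S\ol{Y^S}\qquad\nu\otimes\prob\text{-a.e.}
\]
The right-hand side belongs to $\Sq(\G)$, and we take it as our version of $\w$. This does not affect the control problems, and (a)--(c) hold.

Define $\F^p\subset\G^p$ as in Definition \ref{def}. The control $-(Y^p+\w)/\Lambda^p$ is $\F^p$-adapted, and therefore so are $X^p$ and $h^p[X^p,\w]$. By the tower property, this control is optimal in $\F^p$, with adjoint process $Y^p$. Conditioning the last display on $\cF^{\w,B}_t$ gives \eqref{P}.
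\end{proof}

The optimality of \eqref{eq:range} is shown in \S\ref{sec:growth}. We record one more consequence of the construction.

\begin{lemma}\label{lem:ui}
Along the subsequence, the variables $\sup_t|X^{p,n}_t|^{2e_2}$ are uniformly integrable.
\end{lemma}

\begin{proof}
By Skorokhod's representation, we may assume that all the convergences above are almost sure. The limit satisfies \eqref{eq:energy} with $D=0$ and with the corresponding variables $U,V$. The squared $L^2(\nu)$-norms of $h^{p,n}[R^{p,n},\w^n]$ are uniformly integrable by Lemma \ref{lem:bounds}, and $A^{p,n}$ is bounded in $\Sq$. Hence the right-hand side of \eqref{eq:energy} converges, and $\E[U^n+V^n]\to\E[U+V]$.

Almost surely, $V^n\to V$ and $\liminf U^n\ge U$. By Fatou's lemma, $\E U^n\to\E U$. By dominated convergence, $\E(U-U^n)^+\to0$. Thus $U^n\to U$ in $L^1$. We conclude with Lemma \ref{lem:bounds} and the bound $|X^{p,n}_t|^{2e_2}\le K(1+|R^{p,n}_t|^{2e_2}+U^n)$.
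\end{proof}

\section{Construction of strong exact equilibria}\label{sec:strong}

We return to the original space and to the full information filtrations. We parametrize the perturbations by the prices they support, in the spirit of Balasko \cite{Bal}. We then show that a generic price reveals $\F^0$.

\subsection{The perturbation which supports a given price}

Call $(z,\gamma)\in\Z\times\Z$ \emph{balanced} if the optimal inventories of the $\gamma$-model at the price $\w^z$ satisfy
\begin{equation}\label{eq:bal}
z=\sum_pw_p\ol{h^p[\hat X^p,\w^z]}+w_I\gamma .
\end{equation}
Applying $\Y$ gives $\w^z=-\sum_pw_p\ol{Y^p}$, so the market clears under full information.

\begin{lemma}\label{lem:conv}
Let $\gamma\in\Z$ and let $(z^n)$ be bounded in $\Z$. Let $(\alpha^{p,n})$ be bounded sequences of controls, with inventories $X^{p,n}$ at the prices $\w^n=\w^{z^n}$, such that $\sup_t|X^{p,n}_t|^{2e_2}$ is uniformly integrable. Suppose that, in the $\gamma$-model,
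\[
\nabla J^p(\alpha^{p,n})\to0\text{ in }\HH,\qquad z^n-\sum_pw_p\ol{h^p[X^{p,n},\w^n]}\to w_I\gamma\text{ in }\Z .
\]
If each $(z^n,\gamma^n)$ is balanced, then $\gamma^n\to\gamma$.
\end{lemma}

\begin{proof}
Let $\hat\alpha^{p,n}$ be optimal in the $\gamma^n$-model. Put
\[
\beta^{p,n}=\hat\alpha^{p,n}-\alpha^{p,n},\qquad\Delta^{p,n}=h^p[\hat X^{p,n},\w^n]-h^p[X^{p,n},\w^n].
\]
Then $\|\Delta^{p,n}\|_\nu\le K(1+\|\beta^{p,n}\|_2)$. Moreover, $\beta^{p,n}\to0$ implies $\Delta^{p,n}\to0$. Indeed, local uniform continuity of $h^p$ gives convergence in measure, and $|\Delta^{p,n}|^2$ is uniformly integrable by the growth bound.

By \eqref{eq:stab}, $\beta^{S,n}\to0$. So \eqref{eq:bal} gives $\gamma^n-\gamma+\ol{\Delta^{I,n}}\to0$. Subtracting the gradients of the informed agent, we get
\[
\Lambda^I\beta^{I,n}+\Y(\Delta^{I,n}+\gamma^n-\gamma)\to0\quad\text{in }\HH .
\]
Averaging this relation shows that $\ol{\beta^{I,n}}\to0$. Pairing it with $\beta^{I,n}$ and using the monotonicity of $h^I$ gives
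\[
\Lambda^I\|\beta^{I,n}\|_2^2\le K\|\gamma^n-\gamma\|_\nu\big\|\ol{\beta^{I,n}}\big\|_2+o(1)\|\beta^{I,n}\|_2=o(1)\big(1+\|\beta^{I,n}\|_2\big).
\]
Hence $\beta^{I,n}\to0$, then $\Delta^{I,n}\to0$, and finally $\gamma^n\to\gamma$.
\end{proof}

\begin{proposition}\label{prop:Gamma}
For every $z\in\Z$ there is a unique $\gamma=\Gamma(z)$ such that $(z,\gamma)$ is balanced. The map $\Gamma:\Z\to\Z$ is continuous. There is a sequence of bounded step processes $z^n$, bounded in $\Z$, with $\Gamma(z^n)\to0$.
\end{proposition}

\begin{proof}
Put $\w=\w^z$ and $y=(z-w_S\ol{h^S[\hat X^S,\w]})/w_I$. Minimize the unperturbed $J^I$ over the closed affine space of controls with $\Lambda^I\ol\alpha=-\w-\Y y$. At the minimizer $\alpha$, with inventory $X$, the gradient is orthogonal to all controls of zero average. Therefore
\[
\nabla J^I(\alpha)=\ol{\nabla J^I(\alpha)}=\Y\big(\ol{h^I[X,\w]}-y\big).
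\]
So $\alpha$ is optimal in the $\gamma$-model for $\gamma=y-\ol{h^I[X,\w]}$, and $(z,\gamma)$ is balanced.

Uniqueness and continuity follow from Lemma \ref{lem:conv}, applied to $z^n\to z$ and to the fixed controls which are optimal for $(z,\gamma)$.

Finally, take the subsequence of \S\ref{sec:construction}. By Lemmas \ref{lem:bounds} and \ref{lem:ui}, the processes $|h^p[X^{p,n},\w^n]|^2$ are uniformly integrable. Hence $(h^p-h^{p,n})[X^{p,n},\w^n]\to0$ in $\|\cdot\|_\nu$. The hypotheses of Lemma \ref{lem:conv} thus hold with $\gamma=0$.
\end{proof}

For general FBSDEs, solvability up to a small terminal error was studied by Ma and Yong \cite{MY}.

\subsection{Revealing prices}

Call $z\in\Z$ \emph{revealing} if $\cF^{\w^z,B}_t=\cF^0_t$ for all $t<T$. Let $\mathcal R$ be the set of such $z$.

\begin{lemma}\label{lem:exact}
If $z\in\mathcal R$, then $\w^z$ is the price of a strong exact equilibrium of the $\Gamma(z)$-model.
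\end{lemma}

\begin{proof}
The unlifted filtrations agree with the full information ones before $T$. They therefore give the same optimal controls. They also give the same adjoint processes, by the identity $Y^p=-\Lambda^p\hat\alpha^p-\w^z$ and right-continuity before $T$, and by the terminal condition at $T$. By independence, the two conditional expectations in \eqref{E} are $\ol{Y^I_t}$ and $\ol{Y^S_t}$. So \eqref{E} follows from \eqref{eq:bal}.
\end{proof}

The next proof writes information into the covariation of the price with $B$, which every agent observes.

\begin{proposition}\label{prop:reveal}
The set $\mathcal R$ is a $G_\delta$ in $\Z$. For all $z\in\Z$ and $\eta>0$, there is an $\cF^0_T$-measurable $\zeta$ with $|\zeta|\le\eta$ and $z+\zeta\one_{\{T\}}\in\mathcal R$.
\end{proposition}

\begin{proof}
Take rationals $0\le s<t<T$, and take $A$ in a countable subset of $\cF^0_s$ which is dense for the distance $\prob(A\triangle A')$. Let
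\[
d_{s,t,A}(z)=\inf\big\|\one_A-\phi(\w^z_{u_1},B_{u_1},\dots,\w^z_{u_j},B_{u_j})\big\|_{L^2},
\]
the infimum being over $j$, times $u_i\le t$ and bounded continuous $\phi$. This is the distance from $\one_A$ to the variables which are measurable for $(\w^z_u,B_u)_{u\le t}$. As an infimum of continuous functions, it is upper semicontinuous in $z$. By right-continuity of the filtrations, $\mathcal R$ is the intersection of the countably many open sets $\{d_{s,t,A}<1/m\}$.

Let $\mathcal B$ be the set of $\cF^0_T$-measurable $\zeta$ with $|\zeta|\le\eta$. It is complete for the $L^2$-distance. By Baire's theorem, it suffices to show that each set $\{\zeta:d_{s,t,A}(z+\zeta\one_{\{T\}})<1/m\}$ is dense in $\mathcal B$.

Fix $\zeta\in\mathcal B$ and $\varepsilon\in(0,1)$. Let $r_k$ be the Rademacher functions on $[s,t]$, and put
\[
N^k_u=\int_s^ur_k\,dB,\qquad\tau_k=t\wedge\inf\{u\ge s:|N^k_u|=1\},\qquad\zeta_k=(1-\varepsilon)\zeta+\varepsilon\eta\one_AN^k_{\tau_k}.
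\]
Then $\zeta_k\in\mathcal B$ and $|\zeta_k-\zeta|\le2\varepsilon\eta$. Let $\w$ and $\w^k$ be the prices for $(1-\varepsilon)\zeta$ and $\zeta_k$. We have $\w^k_u=\w_u-\varepsilon\eta\one_AN^k_{u\wedge\tau_k}$ for $u\ge s$. By the Kunita--Watanabe decomposition, $d[\w,B]=H\,du$ for some $H\in\HH$. The variable
\[
Q_k=\int_s^tr_k\,d[\w^k,B]=\int_s^tr_kH\,du-\varepsilon\eta\one_A(\tau_k-s)
\]
is measurable for $(\w^k_u,B_u)_{u\le t}$. The first term on the right tends to zero almost surely, by Bessel's inequality. The law of the positive variable $\tau_k-s$ does not depend on $k$. Hence, for $\delta>0$,
\[
\limsup_k\prob\big(A\triangle\{Q_k<-\delta\}\big)\le\prob\big(\varepsilon\eta(\tau_1-s)\le2\delta\big).
\]
The right-hand side vanishes as $\delta\to0$. So $d_{s,t,A}(z+\zeta_k\one_{\{T\}})\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}(i) and (ii)}

\begin{proof}[Proof of (i)]
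Take $z^n$ from Proposition \ref{prop:Gamma}. By Proposition \ref{prop:reveal} and the continuity of $\Gamma$, we can modify their terminal values so that they are revealing. They remain bounded step processes, bounded in $\Z$, with $\Gamma(z^n)\to0$. By \eqref{eq:bal} and dominated convergence, $\Gamma(z^n)\in\Sq(\F^0)$. Lemma \ref{lem:exact} shows that $0$ is in the closure of $\mathcal E\cap\Sq(\F^0)$.

For a bounded step process $\gamma$, we apply this to the $\gamma$-model, regarded as a model with factor $(C,\gamma)$. Such processes are dense in $\Z$.
\end{proof}

\begin{proof}[Proof of (ii)]
We show that $\Gamma$ is a homeomorphism of $\Z$. Then $\Gamma(\mathcal R)$ is a dense $G_\delta$, and it is contained in $\mathcal E$ by Lemma \ref{lem:exact}. The constants below depend only on $T,L,n_p,\Lambda^p$.

Freeze a process $q\in\Z$ in the price argument of $R^p$ and $h^p$, and put
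\[
G^p(\alpha)=\Lambda^p\alpha+\Y(h^p[X^p,q]+\gamma^p).
\]
A Lipschitz and strongly monotone map of a Hilbert space is bijective, with a Lipschitz and strongly monotone inverse. This applies to $G^p$, and then to the map $\pi\mapsto\sum_pn_p\ol{(G^p)^{-1}(\pi)}$ on $\HH(\F^0)$. Let $\pi$ be the zero of the latter. Let $X^p$ correspond to the control $(G^p)^{-1}(\pi)$, and define
\[
S(q,\gamma)=\sum_pw_p\ol{h^p[X^p,q]}+w_I\gamma .
\]
Averaging the equations $G^p(\alpha^p)=\pi$ with weights $w_p$ gives $\pi=\Y S(q,\gamma)$. Consequently, $(z,\gamma)$ is balanced if and only if $z=S(\w^z,\gamma)$.

Replacing $(q,\gamma)$ by $(q',\gamma')$ changes $G^p$, uniformly in $\alpha$, by at most
\[
K\big(\kappa\|q-q'\|_\nu+\|\gamma-\gamma'\|_\nu\big).
\]
By strong monotonicity, a bound of the same form holds in turn for $(G^p)^{-1}$, for $\pi$, for the controls and for $S$. For small $\kappa$, the map $z\mapsto S(\w^z,\gamma)$ is thus a contraction, with a fixed point which is Lipschitz in $\gamma$. So $\Gamma$ is bijective with a continuous inverse.
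\end{proof}

\section{Market clearing with finitely many agents}\label{sec:finite}

Consider $N_p=n_pN$ agents of population $p$, with independent copies $(\xi^{p,j},W^{p,j})$ of the idiosyncratic data. Each takes the price as given and uses her optimal control $\hat\alpha^{p,j}$. The following estimate was obtained in \cite[Theorem 5.2]{CFFL} assuming that an exact unlifted equilibrium exists. By Theorem \ref{thm:no}, that hypothesis can fail.

\begin{theorem}
Under Assumption \ref{ass}, there is a constant $K$ such that, for every $N$ with $n_IN$ an integer,
\[
\E\int_0^T\Big|\frac1N\sum_p\sum_{j=1}^{N_p}\hat\alpha^{p,j}_t\Big|^2dt\le\frac KN
\]
in each of the following cases:
\begin{enumerate}
\item[(i)] the price is that of Theorem \ref{thm:main} and the agents use their lifted filtrations;
\item[(ii)] the price is a suitable $\F^0$-adapted process, depending on $N$, and the agents use their unlifted filtrations.
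\end{enumerate}
No perturbation of the costs is made in either case.
\end{theorem}

\begin{proof}
In (ii) take $\w^z$, where $z\in\mathcal R$ satisfies $\|z\|_\nu\le K$ and $\|\Gamma(z)\|_\nu^2\le1/N$. Such a $z$ was constructed in the proof of Theorem \ref{thm:dense}(i). Put $\G=\F^0$ in this case.

In both cases, the controls are conditionally independent given $\cG_T$ and identically distributed within each population. The left-hand side therefore equals
\[
\Big\|\sum_pn_p\ol{\hat\alpha^p}\Big\|_2^2+\frac1N\sum_pn_p\big\|\hat\alpha^p-\ol{\hat\alpha^p}\big\|_2^2 .
\]
The second sum is bounded independently of $N$, by \eqref{eq:stab} with $\alpha=0$. In (i) the first term is zero. In (ii) it is zero for the $\Gamma(z)$-model. By \eqref{eq:stab}, removing the perturbation changes $\hat\alpha^I$ by at most $K\|\Gamma(z)\|_\nu$.
\end{proof}

\section{A special case: affine costs increasing in the factor}\label{sec:affine}

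The next result needs no perturbation. It applies to the funding example of \cite[Remark 2.2]{CFFL}, with affine standard agents and Lipschitz dependence on the price. The factor may be, for instance, a Brownian motion correlated with $B$.

\begin{theorem}
Let Assumption \ref{ass} hold with $d=1$, and let the increments of $C$ after each $t$ be independent of $\cF^0_t$. Suppose that the $h^p$ are bounded and do not depend on $x$, and put $k=w_Ih^I+w_Sh^S$. Assume that $k(t,\w,c)$ is $\ell$-Lipschitz in $\w$ and nondecreasing in $c$ for $t<T$, and strictly increasing in $c$ for $t=T$. Then a strong exact equilibrium exists.
\end{theorem}

\begin{proof}
Let $P(c)$ be the largest zero of $y\mapsto y+k(T,y,c)$. If $c'>c$ and $y\ge P(c)$, then $y+k(T,y,c')>0$. So $P$ is bounded and strictly decreasing. Put $C^{t,c}_s=c+C_s-C_t$ and $F(s,y,c)=\ell y-k(s,y,c)$. The Volterra equation
\[
u(t,c)=\E\Big[e^{-\ell(T-t)}P(C^{t,c}_T)+\int_t^Te^{-\ell(s-t)}F\big(s,u(s,C^{t,c}_s),C^{t,c}_s\big)ds\Big]
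\]
has a bounded Borel solution, given by Picard iteration from $0$. For $s<T$, the function $F$ is nondecreasing in $y$ and nonincreasing in $c$. Hence the iterates and $u$ are nonincreasing in $c$. The first term then makes $u$ strictly decreasing in $c$.

By the independence of the increments, $e^{-\ell t}u(t,C_t)+\int_0^te^{-\ell s}F(s,u(s,C_s),C_s)ds$ is an $\F^0$-martingale. So $u(t,C_t)$ has a c\`adl\`ag modification $\w$. Put $z_t=k(t,\w_t,C_t)$. Integration by parts shows that $\w-\int_0^\cdot z_s\,ds$ is a martingale, and $\w_T=-z_T$. Thus $\w=\w^z$ and $\Gamma(z)=0$. Since $C_t$ is a Borel function of $\w_t$, the process $z$ is revealing. We conclude by Lemma \ref{lem:exact}.
\end{proof}

\section{Counterexamples}\label{sec:examples}

In this section $T=2$, $\Lambda^p=1$ and $n_p=w_p=1/2$. Coefficients, factors and initial conditions which are not specified are zero.

\subsection{The growth exponents}\label{sec:growth}

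We complete the proof of Theorem \ref{thm:main}. Condition \eqref{P} implies $2\E\w_t=-\E[Y^I_t+Y^S_t]$.

If $e_3=1$, take $g^p=x(1-\w)$. Then $\E\w_T=\E\w_T-1$, which is impossible.

If $e_1=e_2=1$, take $g^p=x^2/2$, $l^p=-\w/T$ and $\xi^p=1$. Put $m=\E[X^I_T+X^S_T]/2$. Then $\E\w_t=-m$ and $\E[\hat\alpha^I_t+\hat\alpha^S_t]=0$ for all $t$. The state equation gives $m=1+m$, which is again impossible.\qed

\subsection{No exact equilibrium}

This is a dynamic version of the mechanism of Kreps \cite{Kreps}.

\begin{proof}[Proof of Theorem \ref{thm:no}(i)]
Let $C$ be constant in time, uniform on $\{-1,1\}$ and independent of $B$. For $\kappa\in(0,1]$ put
\[
g^S=-\kappa x\chi(\w),\qquad g^I=-(2-\kappa)x\chi(c),\qquad\bar f^I=4(t-1)^+x\chi(c).
\]
Suppose that an exact equilibrium exists. At time $T$, \eqref{E} reads $2\w_T-\kappa\chi(\w_T)=(2-\kappa)C$, so $\w_T=C$. Hence $Y^S_t=-\kappa\E[C\mid\cF^S_t]$, while $Y^I_t=\kappa C$ for $t\le1$. With or without a lift, \eqref{E} becomes
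\[
2\w_t=\kappa\big(\E[C\mid\cF^{\w,B}_t]-C\big),\qquad t\le1 .
\]
This identity shows that $C$ is $\cF^{\w,B}_t$-measurable, and then that $\w_t=0$ for $t\le1$. It follows that $\cF^{\w,B}_{1/2}=\cF^B_{1/2}$. So $C$ is a function of $B$, a contradiction.
\end{proof}

\begin{remark}\label{rem:gap}
In this model $\w\equiv0$ solves \eqref{P}, but its mean excess demand on $[0,1]$ is $-\kappa C/2$.
\end{remark}

\subsection{No unlifted equilibrium}

We force the trades to contain a solution of a discrete equation of Tsirelson's type \cite{Tsi}, while the price stays at zero. The informed agents are divided into levels by their initial inventory. The terminal price reads the trades of one level, chosen by a late lottery, and transmits the reading to the level below.

\begin{proof}[Proof of Theorem \ref{thm:no}(ii)]
\emph{Step 1: the model.} For $n\ge1$ and $k\in\mathbb Z\setminus\{0\}$, put
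\[
t_n=12^{-n},\quad r_n=2^{-n-2},\quad\delta_n=2^{-n}t_n,\quad\kappa_n=r_n\delta_n/4,\quad b_k=\sgn(k)(1-2^{-|k|}).
\]
Let $\epsilon_n=\sgn(B_{t_n}-B_{t_n/2})$. Let $M,\theta$ be mutually independent functions of $B_2-B_1$, with $\prob(M=n)=2^{-n}$ and $\theta$ uniform on $\{-1,1\}$. Put
\[
m^n_t=\prob(M=n\mid\cF^B_t),\qquad\tau_n=\int_0^2m^n_t\,dt .
\]
Then $m^n_t=2^{-n}$ for $t\le1$, and $2^{-n}\le\tau_n\le2$. For signs $\vartheta,e$, let $\iota(n,\vartheta,e)=4n+(1+\vartheta)+(1+e)/2$; this enumerates the integers $\ge4$. The factor is the continuous square integrable $\F^B$-martingale with
\[
C_T=3\iota(M,\theta,\epsilon_M)+\tau_{M+1}.
\]
Take $l^I=\w$, $g^S=-2x\chi(\w)$ and $\prob(\xi^I=5k)=2^{-|k|-1}$. For $c=3\iota(n,\vartheta,e)+\tau$ with $\tau\in[0,2]$, and for $|x-5k|\le2$, define
\begin{equation}\label{eq:g}
\partial_xg^I=b_k+\one_{\{|k|=n\}}\sgn(k)\,r_n\vartheta e\,\chi(\w)+\one_{\{k=\vartheta(n+1)\}}\kappa_{n+1}\big(q+\chi(\w)\big),
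\end{equation}
where
\[
q=\vartheta e\,\chi\Big(4+\frac1{\delta_{n+1}}\Big(\vartheta e\,\frac{x-5k+2b_k}{r_{n+1}}-\tau\Big)\Big).
\]
On $|x-5k|\le2$, the function \eqref{eq:g} is nondecreasing and $\frac14$-Lipschitz in $x$, and it stays within $r_{|k|}$ of $b_k$. The intervals $[b_k-r_{|k|},b_k+r_{|k|}]$ lie in $[-1,1]$, and they are disjoint and ordered by $k$. Interpolate linearly across the gaps, first in $x$ and then in $c$, and extend by a constant in $c$ for $c\le12$. The resulting $\partial_xg^I$ is continuous, bounded by $1$, and nondecreasing and $2$-Lipschitz in $x$. So the assumptions of \cite[Theorem 3.4]{CFFL} hold.

\emph{Step 2: the terminal price.} Suppose that an unlifted equilibrium exists. Put $\G=\F^{\w,B}$, which equals $\F^{\w,B,C}$. Then $B$ is a $\G$-Brownian motion. Since $W^I$ does not enter the problem, uniqueness shows that on $\{\xi^I=5k\}$ the optimal inventory and the adjoint are $\G$-adapted processes $X^k,Y^k$. By the choice of $l^I$,
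\[
\dot X^k_t=-Y^k_t,\qquad Y^k_t=\E[\partial_xg^I(X^k_T,\w_T,C_T)\mid\cG_t].
\]
In particular $|X^k_T-5k|\le2$, so \eqref{eq:g} applies. Let $Q\in[-1,1]$ be the terminal value of $q$ for $k=\theta(M+1)$. The first two terms of \eqref{eq:g} are odd in $k$, so they cancel in the average. Condition \eqref{P} at time $T$ becomes
\[
2\big(\w_T-\chi(\w_T)\big)+2^{-M-2}\kappa_{M+1}\big(Q+\chi(\w_T)\big)=0 .
\]
The left-hand side is strictly increasing in $\w_T$, so $\w_T=-Q$. Define
\[
\eta=-\theta\epsilon_M\w_T\in[-1,1],\qquad v^n_t=\E[\eta\one_{\{M=n\}}\mid\cG_t],\qquad V^n_t=\int_0^tv^n_s\,ds .
\]
Note that $|v^n|\le m^n$. For $|k|=n$, integrating $\dot X^k=-Y^k$ gives
\[
\big|\sgn(k)(X^k_T-5k+2b_k)/r_n-V^n_T\big|\le4\kappa_n/r_n=\delta_n .
\]
Since $\eta=\theta\epsilon_MQ$, the definition of $q$ yields, on $\{M=n\}$,
\begin{equation}\label{eq:test}
\eta=1\ \text{ if }\ \epsilon_nV^{n+1}_T\ge\tau_{n+1}-2\delta_{n+1},\qquad
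\eta=-1\ \text{ if }\ \epsilon_nV^{n+1}_T\le\tau_{n+1}-6\delta_{n+1}.
\end{equation}

\emph{Step 3: Tsirelson's equation.} Let $\rho_n=\pm1$ on $\{v^n_{t_n}=\pm2^{-n}\}$ and $\rho_n=0$ elsewhere. We have $\prob(M=n\mid\cG_{t_n})=2^{-n}$. Hence an event $A\in\cG_{t_n}$ is contained in $\{\rho_n=\pm1\}$ if and only if $\eta=\pm1$ on $A\cap\{M=n\}$, up to null sets.

On $\{\rho_{n+1}\ne0\}$, it follows that $v^{n+1}_t=\rho_{n+1}m^{n+1}_t$ for $t\ge t_{n+1}$. Thus $|V^{n+1}_T-\rho_{n+1}\tau_{n+1}|\le2\delta_{n+1}$ there. Since $\tau_{n+1}\ge4\delta_{n+1}$, \eqref{eq:test} gives $\eta=\epsilon_n\rho_{n+1}$ on $\{\rho_{n+1}\ne0,M=n\}$. Therefore
\begin{equation}\label{eq:tsi}
\rho_n=\epsilon_n\rho_{n+1}\quad\text{on }\{\rho_{n+1}\ne0\}.
\end{equation}
Next, on the event $D_n=\{\epsilon_nV^{n+1}_{t_n/2}\le0\}\in\cG_{t_n}$, we have
\[
\epsilon_nV^{n+1}_T\le\int_{t_n/2}^2m^{n+1}_t\,dt=\tau_{n+1}-6\delta_{n+1}.
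\]
So $\rho_n=-1$ on $D_n$, by \eqref{eq:test}. The sign $\epsilon_n$ is independent of $\cG_{t_n/2}$, whence $\prob(D_n\mid\cG_{t_n/2})\ge1/2$. It follows that
\[
\prob(\rho_n=0)\le\prob\big(\{\rho_{n+1}=0\}\setminus D_n\big)\le\tfrac12\prob(\rho_{n+1}=0).
\]
Iterating, we find that no $\rho_n$ vanishes and that \eqref{eq:tsi} holds almost surely.

\emph{Step 4: the contradiction.} We now have $\w_T=-\theta\epsilon_M\rho_M$, where all the $\epsilon_n$ and $\rho_n$ are $\cG_1$-measurable. There are no running costs, so \eqref{P} makes $\w$ a $\G$-martingale. Since $\theta$ is centred and independent of $\cG_1\vee\sigma(M)$, we get $\w_t=0$ for $t\le1$. Thus $\cG_t=\cF^B_t$ for $t<1$, and $\rho_1$ is a function of $B$.

By \eqref{eq:tsi}, $\E\rho_n=0$ for all $n$, and $\rho_1=\epsilon_1\cdots\epsilon_n\rho_{n+1}$. The variable $\rho_{n+1}$ is independent of the increments of $B$ after $t_{n+1}$, so
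\[
\E[\rho_1\mid B_u-B_{t_{n+1}},\ u\ge t_{n+1}]=\epsilon_1\cdots\epsilon_n\,\E\rho_{n+1}=0 .
\]
These $\sigma$-fields increase to $\cF^B_T$. Martingale convergence gives $\rho_1=0$, a contradiction.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:dense}(iii)}\label{app:meagre}

We use a rough volatility, following the idea behind Barlow's equations without strong solutions \cite{Barlow}. Let $T=1$, $\Lambda^p=1$, $n_p=1/2$, and let $C$ be a Brownian motion independent of $B$. Take $g^I=x^2/2$ and $\sigma^{I,0}=\sigma$, where
\[
\sigma(t,x)=\sum_{k\ge1}2^{-k/4}\cos(2^kx+2\pi N_kt),\qquad N_k=2^{k^2}.
\]
All other coefficients and initial conditions are zero. The function $\sigma$ is bounded and $\frac14$-H\"older in $x$, uniformly in $t$. Assumption \ref{ass} holds with exponents $(0,1,0)$. Since $Y^S=0$ in every filtration, a strong exact equilibrium of the $\gamma$-model gives a balanced pair, with $z=\frac12(\ol{h^I[\hat X^I,\w]}+\gamma)$. So $\mathcal E\subset\Gamma(\Z)$.

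\begin{lemma}\label{lem:sep}
For every $\varrho>0$ there is $\delta(\varrho)>0$ with the following property. If $\|z\|_\nu,\|z'\|_\nu\le\varrho$ and $\Gamma(z)-\Gamma(z')=\varepsilon C_1\one_{\{1\}}$ with $\varepsilon\ne0$, then $\|z-z'\|_\nu\ge\delta(\varrho)$.
\end{lemma}

\begin{proof}
The constants $K$ depend only on $\varrho$. Let $\w,\w'$ be the two prices, $D=\w-\w'$ and $\Delta_t=\sigma(t,\w_t)-\sigma(t,\w'_t)$. By \eqref{eq:bal}, $z=z'$ on $[0,1)$, so $D$ is a continuous martingale. Since $Y^I=-2\w$, the informed agent trades at rate $\w$. Hence
\[
-2D_t=\int_0^tD_s\,ds+\int_0^t\Delta_s\,dB_s+(1-t)D_t+\varepsilon C_t,
\]
and so $(3-t)dD_t=-\Delta_t\,dB_t-\varepsilon\,dC_t$. By Tanaka's formula, the expected local times of $D$ are at most $\E|D_1-D_0|\le K$. The occupation formula gives
\begin{equation}\label{eq:occ}
\E\int_0^1\one_{\{|D_t|\le a\}}(\Delta_t^2+\varepsilon^2)dt\le Ka,\qquad a>0 .
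\end{equation}
In particular $D\ne0$ almost everywhere for $\mathfrak m=dt\otimes\prob$.

Let $I$ be an interval of length $1/N_k$, and let $\frac12\le2^k|x-y|\le3$. Consider the mean over $I$ of $(\sigma(t,x)-\sigma(t,y))e^{-2\pi iN_kt}$. The $k$-th term of the series contributes at least $2^{-k/4}\sin\frac14$ in modulus. Later terms contribute nothing, and earlier ones contribute $O(N_{k-1}/N_k)=O(4^{-k})$. Thus, for large $k$,
\begin{equation}\label{eq:rough}
N_k\int_I|\sigma(t,x)-\sigma(t,y)|^2dt\ge2^{-k/2}/25 .
\end{equation}
Use the grid of mesh $1/N_k$, and put $\Delta^k_t=\sigma(t,\w_{[t]})-\sigma(t,\w'_{[t]})$. By \eqref{eq:Y} and H\"older continuity,
\[
\|\Delta-\Delta^k\|_2^2\le KN_k^{-1/4},\qquad\mathfrak m\big(|D_t-D_{[t]}|>2^{-k-1}\big)\le K4^k/N_k .
\]
Combining these bounds with \eqref{eq:rough} and \eqref{eq:occ}, we obtain for large $k$
\begin{align*}
\mathfrak m\big(2^{-k}<|D_t|\le2^{1-k}\big)
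&\le\mathfrak m\big(\tfrac12\le2^k|D_{[t]}|\le3\big)+K4^k/N_k\\
&\le25\cdot2^{k/2}\,\E\int_0^1\one_{\{2^k|D_{[t]}|\le3\}}|\Delta^k_t|^2dt+K4^k/N_k\\
&\le K2^{k/2}\Big(\E\int_0^1\one_{\{2^k|D_t|\le4\}}\Delta_t^2\,dt+N_k^{-1/4}+4^k/N_k\Big)\le K2^{-k/2}.
\end{align*}
Summing over $k$, we find $k_0=k_0(\varrho)$ with $\mathfrak m(|D_t|>2^{-k_0})\ge1/2$. Since $\|D\|_2\le K\|z-z'\|_\nu$, the lemma follows.
\end{proof}

We use two classical facts. A continuous image of a Polish space in a Polish space has the Baire property \cite[Theorem 21.6]{Kec}. If a subset $F$ of a separable Banach space has the Baire property and is not meagre, then $F-F$ is a neighbourhood of $0$ (Pettis' theorem, \cite[Theorem 9.9]{Kec}).

The separable space $\Z$ is a countable union of closed balls $\mathcal B$, each contained in some set $\{\|z\|_\nu\le\varrho\}$ and of diameter less than $\delta(\varrho)$. By Lemma \ref{lem:sep}, $\Gamma(\mathcal B)-\Gamma(\mathcal B)$ contains no $\varepsilon C_1\one_{\{1\}}$ with $\varepsilon\ne0$. So each $\Gamma(\mathcal B)$ is meagre, and therefore so is $\mathcal E$.\qed

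\end{document}
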